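\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, enumitem, hyperref}

\newtheorem{dummy}{dummy}[section]
\newtheorem{lemma}[dummy]{Lemma}
\newtheorem{theorem}[dummy]{Theorem}
\newtheorem{proposition}[dummy]{Proposition}
\newtheorem{corollary}[dummy]{Corollary}
\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
{\renewcommand\theinnercustomthm{#1}\innercustomthm}{\endinnercustomthm}
\theoremstyle{definition}
\newtheorem{definition}[dummy]{Definition}
\newtheorem{example}[dummy]{Example}
\newtheorem{remark}[dummy]{Remark}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
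\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fr}{\mathfrak{r}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Qcoh}{Qcoh}
\DeclareMathOperator{\Sod}{Sod}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Filt}{Filt}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\cone}{cone}

\begin{document}

\title{Gluing semi-orthogonal decompositions along arc-covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Semi-orthogonal decompositions, descent, arc-topology, root stacks}

\begin{abstract}
We determine when semi-orthogonal decompositions (sod-s) can be glued. The sod-s of all linear categories glue along a morphism $f$ of quasi-compact quasi-separated schemes if and only if $f$ is an arc-cover and $f^*$ is conservative. Over a noetherian base this means that $f$ is universally submersive. We also give the optimal form of the theorem of Scherotzke, Sibilla and Talpo on limits of categories with sod-s. As applications, we prove the conjecture of Belmans, Okawa and Ricolfi that the sod-s of a smooth and proper dg-category form an \'etale algebraic space, and we correct the decomposition of root stacks of non-simple normal crossing divisors.
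\end{abstract}

\maketitle

\section{Introduction}

This paper is about the passage from local to global semi-orthogonal decompositions (\emph{sod-s}). Scherotzke, Sibilla and Talpo \cite[Theorem A]{SST} showed that a limit of dg-categories with compatible sod-s inherits a sod, if the index set is finite and directed and the transition functors satisfy Beck--Chevalley conditions. This glues sod-s along faithfully flat covers, and recovers the conservative descent of Bergh and Schn\"urer \cite{BeS}; see also \cite{El}. Antieau and Elmanto \cite{AE} later proved that the sod-s of any linear category, indexed by any fixed poset, form an fppf sheaf. As far as we know, this is the strongest general gluing theorem available.

We give necessary and sufficient conditions for gluing, both along limits (Theorem \ref{thmA}) and along covers (Theorem \ref{thmB}, our main result). Flatness turns out to play no role. Here are three consequences.
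\begin{enumerate}
\item Over a noetherian base, sod-s of categories of perfect complexes glue along every universally submersive morphism, for instance a normalization of finite type or a resolution of singularities. It is enough to check compatibility at geometric points.
\item The sod-s of a smooth and proper dg-category over any base are parametrized by an \'etale algebraic space.
\item Root stacks of normal crossing divisors, finite or infinite, have sod-s whose factors are \'etale covers of the normalized strata. These covers are missing from \cite[Theorems B and C]{SST}, and we give a counterexample to those two statements.
\end{enumerate}

\subsubsection*{\textbf{Limits}}
Let $\cC=\varprojlim_{i\in I}\cC_i$. Suppose that each $\cC_i$ has a sod $(\cC_{i,p})_{p\in P}$, for some total order on a fixed set $P$, and that the transition functors preserve the factors.

\begin{customthm}{A}[Theorem \ref{limits}]\label{thmA}
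Assume either that the order is independent of $i$, or that the Beck--Chevalley condition holds for right adjoints. Then the categories $\varprojlim_i\cC_{i,p}$ generate exactly the objects that involve finitely many indices $p$. They generate $\cC$ for all such diagrams of shape $I$ if and only if every function $I\to\bN$ that is non-increasing along arrows is bounded.
\end{customthm}

For \v{C}ech nerves, group actions and finite diagrams this removes the finiteness hypothesis of \cite[Theorem A]{SST}, together with either one of its other two hypotheses. The proof is formal.

\subsubsection*{\textbf{Covers}}
A morphism $f\colon Y\to X$ is an \emph{arc-cover} \cite{BM} if every map to $X$ from the spectrum of a valuation ring of rank $\leq 1$ lifts to $Y$ after an extension of valuation rings. For an $X$-linear category $\cC$ and a totally ordered set $P$, write $\Sod_P(\cC_Y)$ for the set of $Y$-linear sod-s of type $P$ of the base change $\cC_Y$.

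\begin{customthm}{B}[Theorem \ref{main}]\label{thmB}
Let $f\colon Y\to X$ be a morphism of quasi-compact quasi-separated schemes. The diagram
\begin{equation}\label{equalizer}
\Sod_P(\cC)\longrightarrow\Sod_P(\cC_Y)\rightrightarrows\Sod_P(\cC_{Y\times^L_XY})
\end{equation}
is an equalizer for all $\cC$ and $P$ if and only if $f$ is an arc-cover and $f^*\colon\Qcoh(X)\to\Qcoh(Y)$ is conservative. For noetherian $X$, this holds if and only if $f$ is universally submersive.
\end{customthm}

For finite type covers of noetherian schemes, sufficiency follows from Theorem \ref{thmA} and the derived $h$-descent of Bhatt and Scholze \cite{BS}; compare \cite{HLP}. In general we do not reconstruct $\cC$ from the cover. We fix one object and study the algebras over which it decomposes. Semi-orthogonality cannot be spread out from a filtered colimit of rings, but membership in a factor can, and conservativity then supplies the semi-orthogonality. We conclude by a valuative argument due to Bhatt and Mathew \cite{BM}.

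The derived fiber product in \eqref{equalizer} is necessary in general (Example \ref{dual}), but it can be avoided in geometric situations. Call $\cC$ \emph{bounded} if its Hom-complexes have no cohomology in large positive degrees. This holds for $\Perf(Z)$, where $Z$ is any quasi-compact quasi-separated $X$-scheme.

\begin{customthm}{C}[Theorem \ref{arcsheaf}]\label{thmC}
Suppose that $\cC$ is proper over $X$, or that $\cC$ is bounded and $X$ is noetherian. Then $T\mapsto\Sod_P(\cC_T)$ is an arc-sheaf on $X$-schemes, and the gluing condition can be tested at geometric points.
\end{customthm}

In particular these sod-s are invariant under universal homeomorphisms. For proper $\cC$, no gluing condition at all is needed along an arc-cover with geometrically connected fibers (Corollary \ref{automatic}). Theorems \ref{thmB} and \ref{thmC} concern small categories. For large ones such as $\Qcoh$ we claim only Theorem \ref{thmA}.

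\subsubsection*{\textbf{Applications: moduli of decompositions and root stacks}}
Belmans, Okawa and Ricolfi \cite{BOR} constructed an \'etale moduli space of sod-s for smooth proper schemes over an excellent base, and for their admissible subcategories. They conjectured the same for smooth and proper dg-categories, and asked for more general bases \cite[\S1.4]{BOR}.

\begin{customthm}{D}[Theorem \ref{moduli}]
If $\cC$ is smooth and proper over $X$ and $P$ is finite, then $T\mapsto\Sod_P(\cC_T)$ is represented by an algebraic space \'etale over $X$.
\end{customthm}

The root stack of a simple normal crossing divisor was decomposed in \cite{IU, BLS}, and the infinite root stack in \cite{SST2}. For a general normal crossing divisor $D\subset X$, monodromy permutes the branches of $D$. Given a finite multiset $\lambda$, let $X_\lambda$ parametrize points of $X$ together with distinct branches of $D$ labeled by the elements of $\lambda$.

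\begin{customthm}{E}[Theorem \ref{roots}]
For $1\leq r\leq\infty$ there is a sod
\[
\Perf\big(\sqrt[r]{(X,D)}\big)=\langle\,\Perf(X_\lambda)\,\rangle_\lambda ,
\]
where $\lambda$ runs over the finite multisets in $\frac1r\bZ\cap(0,1)$, or in $\bQ\cap(0,1)$ if $r=\infty$, ordered by their sums.
\end{customthm}

\subsection*{Conventions}
Schemes are quasi-compact and quasi-separated. A \emph{derived ring} is an animated commutative ring, and a \emph{ring} is an ordinary one. Functors and tensor products are derived unless we say otherwise, and $\Hom$ denotes the Hom-complex. We use stable $\infty$-categories; the reader may substitute triangulated dg-categories.

\section{Preliminaries}

\subsection{Semi-orthogonal decompositions}
Let $\cC$ be a stable category and $P$ a totally ordered set. A family $\sigma=(\sigma_p)_{p\in P}$ of full stable subcategories, closed under equivalence, is \emph{semi-orthogonal} if $\Hom(\sigma_q,\sigma_p)=0$ for $p<q$. Its \emph{span} is the smallest stable subcategory containing all the $\sigma_p$. It is a \emph{sod of type $P$} if its span is $\cC$. Factors may be zero and need not be admissible.

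For $F=\{p_1<\dots<p_m\}\subset P$, let $\Filt_F(\cC)$ be the category of diagrams
\[
0=E^{m+1}\to E^m\to\dots\to E^1\quad\text{with}\quad\cone(E^{j+1}\to E^j)\in\sigma_{p_j}.
\]
It is standard that evaluation at $E^1$ is an equivalence from $\Filt_F(\cC)$ onto the span of $(\sigma_p)_{p\in F}$. Hence a sod has exact projection functors $\gr_p\colon\cC\to\sigma_p$. The set $\supp E=\{p:\gr_pE\neq0\}$ is finite, and $E$ lies in the span of $(\sigma_p)_{p\in F}$ if and only if $\supp E\subset F$. We record three consequences.
\begin{enumerate}[label=(S\arabic*)]
\item An exact functor that preserves the factors of two sod-s of type $P$ commutes with $\gr_p$. If it is conservative, an object lies in the $p$-th factor if and only if its image does.
\item Two sod-s of $\cC$ with $\sigma_p\subset\tau_p$ for all $p$ are equal.
\item If $\cC$ is idempotent complete, a semi-orthogonal family has thick span if and only if its members are thick.
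\end{enumerate}

\subsection{Linear categories}
An \emph{$X$-linear category} is a small idempotent complete stable category $\cC$ with an action of $\Perf(X)$. For a derived scheme $T\to X$ put $\cC_T=\cC\otimes_{\Perf(X)}\Perf(T)$, and write $\cC_S$ if $T=\Spec S$. We use the following standard facts; see \cite{AE} and \cite[Chapter 9 and Appendix D]{Lu}.
\begin{enumerate}[label=(L\arabic*)]
\item For $S\to S'$, the objects $E_{S'}$ with $E\in\cC_S$ thickly generate $\cC_{S'}$, and $\Hom(E_{S'},F_{S'})=\Hom(E,F)\otimes_SS'$.
\item The functor $S\mapsto\cC_S$ preserves filtered colimits and finite products.
\item The functor $T\mapsto\cC_T$ satisfies Zariski descent. Moreover $\Perf(Z)_T=\Perf(Z\times^L_XT)$.
\end{enumerate}
The set $\Sod_P(\cC_T)$ consists of the sod-s whose factors are stable under $\Perf(T)$. This condition is automatic for affine $T$. Base change of the factors along $T'\to T$ gives a sod $\sigma_{T'}$.

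We call $\cC$ \emph{proper} if, over affine opens of $X$, all its Hom-complexes are perfect. We call it \emph{bounded} if each of them has no cohomology in sufficiently large degrees. By (L1), both properties are preserved by base change.

\subsection{Covers}
An \emph{extension} of valuation rings is a faithfully flat map. A \emph{$v$-cover} is defined like an arc-cover, using valuation rings of all ranks. Faithfully flat maps and universally closed surjections are $v$-covers. Over a noetherian base, arc-covers, $v$-covers and universally submersive morphisms coincide \cite[Theorem 2.8]{Ry}, \cite[Proposition 2.6]{BM}.

A map of derived rings $S\to T$ is \emph{descendable} if $S$ lies in the thick tensor ideal of $\Qcoh(S)$ generated by $T$. This property is stable under base change. We will use four published results.
\begin{enumerate}[label=(C\arabic*)]
\item If $S\to T$ is descendable, with \v{C}ech nerve $T^\bullet$, then $\mathcal D\simeq\Tot(\mathcal D\otimes_ST^\bullet)$ for every presentable stable $S$-linear category $\mathcal D$ \cite[\S3]{Ma}.
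\item A finite type $v$-cover of noetherian rings is descendable \cite[Proposition 11.25]{BS}.
\item Let $S=\varinjlim S_\lambda$ be a filtered colimit of rings, and let $S_0\to T_0$ be finitely presented. If its underived base change to $S$ is a $v$-cover, so is its underived base change to some $S_\lambda$ \cite[Theorem 6.4]{Ry}.
\item Over a noetherian ring, a complex $N$ with $N\otimes k(\fp)=0$ for all primes $\fp$ is zero \cite[Lemma 2.12]{Ne}.
\end{enumerate}

\begin{lemma}\label{descendable}
If $S\to T$ is descendable and $\cC$ is $S$-linear, then $\cC\simeq\Tot\cC_{T^\bullet}$. In particular $\cC\to\cC_T$ is conservative.
\end{lemma}
\begin{proof}
Apply (C1) to $\operatorname{Ind}\cC$. We must show that $E\in\operatorname{Ind}\cC$ is compact if $E_T$ is. The $S$-modules $N$ for which $\Hom(E,N\otimes-)$ preserves direct sums form a thick tensor ideal. It contains $T$, and therefore $S$.
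\end{proof}

\section{Limits of semi-orthogonal decompositions}

Let $i\mapsto\cC_i$ be a diagram of stable categories indexed by a small category $I$, with limit $\cC$. Let $P$ be a set. Suppose that each $\cC_i$ has a sod $(\cC_{i,p})_{p\in P}$ for a total order $\leq_i$, and that the transition functors send $\cC_{i,p}$ to $\cC_{j,p}$. Put
\[
\cC_p=\varprojlim_i\cC_{i,p}\subset\cC,\qquad \supp E=\bigcup_i\supp E_i\quad\text{for }E=(E_i)\in\cC .
\]
Hom-complexes in $\cC$ are limits, so every orthogonality relation that holds in all the $\cC_i$ holds between the $\cC_p$. The only question is generation. Consider the following condition on $I$.
\begin{itemize}
\item[$(*)$] Every function $\ell\colon\operatorname{Ob}I\to\bN$ with $\ell(j)\leq\ell(i)$ for all arrows $i\to j$ is bounded.
\end{itemize}
It holds if there is a finite set of objects from which every object receives an arrow. This includes finite categories, groups, and the shapes of cosimplicial and semi-cosimplicial diagrams.

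\begin{theorem}\label{limits}
Assume one of the following.
\begin{enumerate}[label=(\alph*)]
\item The order $\leq_i$ is independent of $i$.
\item The inclusions $\cC_{i,p}\subset\cC_i$ have right adjoints $r_{i,p}$, and these commute with the transition functors via the Beck--Chevalley maps.
\end{enumerate}
Then the span of the $\cC_p$ consists exactly of the objects with finite support. It is all of $\cC$ if $P$ is finite or $I$ satisfies $(*)$. If $I$ does not satisfy $(*)$, there is a diagram satisfying both (a) and (b) for which the span is not $\cC$.
\end{theorem}
\begin{proof}
The objects with finite support form a stable subcategory containing each $\cC_p$. Conversely, suppose that $F=\supp E$ is finite.

In case (a), the equivalences $\Filt_F(\cC_i)\simeq\langle\cC_{i,p},\,p\in F\rangle$ are natural in $i$, and $\varprojlim\Filt_F(\cC_i)=\Filt_F(\cC)$. So $E$ has a filtration with graded pieces in the $\cC_p$.

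In case (b), the $r_{i,p}$ assemble to a right adjoint $r_p\colon\cC\to\cC_p$ that is computed termwise \cite[\S2.1]{SST}. Put $L_pE=\cone(r_pE\to E)$. For $p\in F$, the functor $L_p$ preserves the objects supported in $F$. If $\supp E_i\subset F'$ and $p$ is the $\leq_i$-largest element of $F'$, then $(L_pE)_i$ is supported in $F'\setminus\{p\}$. So applying the $L_p$, for $p\in F$, in decreasing $\leq_i$-order kills the $i$-th component. Now apply them in each of the $|F|!$ possible orders, one order after another. This kills every component, and hence kills $E$. Thus $E$ is an iterated extension of objects of the $\cC_p$.

Suppose that $\supp E$ contains distinct elements $p_0,p_1,p_2,\dots$. Supports decrease along arrows, so $\ell(i)=\max(\{0\}\cup\{n:p_n\in\supp E_i\})$ violates $(*)$. Conversely, let $\ell$ violate $(*)$. Take $P=\bN$ and $\cC_i=\prod_{p\leq\ell(i)}\Perf(k)$ for a field $k$, with the projections as transition functors. The object with components $(k,\dots,k)$ has infinite support.
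\end{proof}

\begin{remark}
To recover \cite[Theorem A]{SST}, take $P=\varinjlim P_i$ and $\cC_{i,w}=\bigoplus_{\phi_i(z)=w}\cC_{i,z}$ in the notation of that paper. Directedness of $P$ gives (a), and the definition of an ordered functor gives (b). Admissibility of the $\cC_w$ follows from the Beck--Chevalley conditions, as it does there.

One cannot drop both (a) and (b). Glue the representations of $\bullet\to\bullet$ and of $\bullet\leftarrow\bullet$, each decomposed by its simple objects, along the forgetful functors to $\Perf(k)^2$. The limit consists of the representations of $\bullet\rightleftarrows\bullet$ in $\Perf(k)$. The simple objects at the vertices generate only nilpotent ones.
\end{remark}

\begin{corollary}\label{zariski}
The functor $T\mapsto\Sod_P(\cC_T)$ is a Zariski sheaf.
\end{corollary}
\begin{proof}
A sod on a cover whose two pull-backs agree gives compatible sod-s on the \v{C}ech nerve. By (L3) and Theorem \ref{limits} we get a linear sod of $\cC_T$. It restricts to the given one by (S2), and it is unique by (S1).
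\end{proof}

\section{Gluing along arc-covers}

\subsection{The gluing theorem}
The first step is a statement in commutative algebra. Its second paragraph is the argument by intervals from the proof of \cite[Theorem 4.1]{BM}.

\begin{lemma}\label{good}
Let $R$ be a ring. Suppose given a class of derived $R$-algebras, called \emph{good}, with the following properties.
\begin{enumerate}[label=(\roman*)]
\item An algebra over a good algebra is good, and so is a finite product of good algebras.
\item If a filtered colimit is good, then one of its terms is good.
\item If $S\to T$ is descendable and $T$ is good, then $S$ is good.
\end{enumerate}
If some arc-cover $R\to R'$ is good, then $R$ is good.
\end{lemma}
\begin{proof}
\emph{Step 1: if $S\to T$ is a $v$-cover of ordinary $R$-algebras and $T$ is good, then $S$ is good.} Write $T$ as a filtered colimit of finitely presented $S$-algebras. Each of them is a $v$-cover of $S$, so by (ii) we may assume that $T$ is finitely presented. Write $S$ as the union of its finitely generated subrings $S_\lambda$. By (C3), for large $\lambda$ there are finite type $v$-covers $S_\lambda\to T_\lambda$, compatible under underived base change, with $T=\varinjlim T_\lambda$. Then
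\[
\varinjlim_\lambda\,(T_\lambda\otimes^L_{S_\lambda}S)=T\otimes^L_SS=T .
\]
By (ii), some $T_\lambda\otimes^L_{S_\lambda}S$ is good. It is descendable over $S$ by (C2) and base change. So $S$ is good by (iii).

\emph{Step 2: every valuation ring $V$ over $R$ is good.} If $V$ has rank $\leq1$, some extension of $V$ is an $R'$-algebra. So $V$ is good by (i) and Step 1. In general, call an interval of primes $[\fp,\fq]$ of $V$ \emph{bad} if $(V/\fp)_\fq$ is not good. Suppose that $V$ is not good. The intersection of a chain of bad intervals $[\fp_j,\fq_j]$ is the interval $[\bigcup\fp_j,\bigcap\fq_j]$. Its ring is the filtered colimit of the $(V/\fp_j)_{\fq_j}$, so it is bad by (ii). By Zorn's lemma there is a minimal bad interval. Its ring $W$ has rank $>1$, so it has a prime $\fr$ that is neither zero nor maximal. By minimality and (i), the ring $T=W_\fr\times W/\fr$ is good. Since $\fr W_\fr=\fr$, the sequence
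\[
0\to W\to W_\fr\times W/\fr\to k(\fr)\to0
\]
is exact. Its last two terms are $T$-modules, so $W\to T$ is descendable. Hence $W$ is good by (iii), a contradiction.

\emph{Step 3.} Let $\Pi$ be the product of all valuation rings of residue fields of $R$ that contain the image of $R$. Every map from $R$ to a valuation ring factors through $\Pi$, so $R\to\Pi$ is a $v$-cover. For $a,b\in\Pi$ there is an idempotent $e$ with $ea\mid eb$ and $(1-e)b\mid(1-e)a$. If $ab=0$, there is an idempotent $e$ with $ea=0=(1-e)b$. So the local rings of $\Pi$ are valuation rings, and they are good by Step 2. By (ii), finitely many good localizations $\Pi[1/g_j]$ cover $\Spec\Pi$. Their product is good and is a $v$-cover of $R$. Step 1 shows that $R$ is good.
\end{proof}

\begin{proposition}\label{affine}
Let $R\to R'$ be an arc-cover and let $\cC$ be an $R$-linear category. Assume:
\begin{itemize}
\item[$(\dagger)$] for every derived $R$-algebra $S$ and all $E,F\in\cC_S$, if $\Hom(E,F)\otimes_RR'=0$ then $\Hom(E,F)=0$.
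\end{itemize}
Then every $\sigma\in\Sod_P(\cC_{R'})$ whose two pull-backs to $R'\otimes_RR'$ agree comes from a unique sod of $\cC$.
\end{proposition}
\begin{proof}
For a derived $R$-algebra $S$ put $S'=S\otimes_RR'$ and
\[
\cC_{S,p}=\{F\in\cC_S:\ F_{S'}\in(\sigma_{S'})_p\}.
\]
These subcategories are preserved by base change in $S$. They are semi-orthogonal by (L1) and $(\dagger)$. Taking $E=F$ in $(\dagger)$ shows that $\cC\to\cC_{R'}$ is conservative. So by (S1), a sod of $\cC$ that pulls back to $\sigma$ must have factors $\cC_{R,p}$. By (S2), it remains only to show that the $\cC_{R,p}$ span $\cC$.

Fix $E\in\cC$. Call $S$ \emph{good} if $E_S$ lies in the span of the $\cC_{S,p}$. The two pull-backs of $\sigma$ agree, so $\sigma_p\subset\cC_{R',p}$, and $R'$ is good. We check the hypotheses of Lemma \ref{good}. Property (i) is clear.

For (ii), let $S=\varinjlim S_\lambda$ be good. By (L2), the finite filtration of $E_S$ with graded pieces in the $\cC_{S,p}$ comes from a filtration of some $E_{S_\lambda}$. Let $F\in\cC_{S_\lambda}$ be its $p$-th graded piece. The objects $\gr_q(F_{S'_\lambda})$, for $q\neq p$, become zero over $S'=\varinjlim S'_\mu$, and only finitely many of them are nonzero. So they all become zero over some $S'_\mu$. This means that $F_{S_\mu}\in\cC_{S_\mu,p}$. There are finitely many graded pieces, so $S_\mu$ is good for large $\mu$.

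For (iii), let $S\to T$ be descendable with $T$ good. Let $\mathcal G^n\subset\cC_{T^n}$ be the span of the $\cC_{T^n,p}$, where $T^\bullet$ is the \v{C}ech nerve. Every $T^n$ is good, so $E_S$ lies in the full subcategory $\Tot\mathcal G^\bullet$ of $\Tot\cC_{T^\bullet}=\cC_S$ (Lemma \ref{descendable}). By Theorem \ref{limits}(a), $E_S$ lies in the span of the categories $\Tot\cC_{T^\bullet,p}$. An object $F$ of the $p$-th one satisfies $F_{T'}\in(\sigma_{T'})_p$. The map $S'\to T'$ is descendable, so Lemma \ref{descendable} and (S1) give $F\in\cC_{S,p}$. Hence $S$ is good.

Lemma \ref{good} now shows that $R$ is good, as required.
\end{proof}

\begin{theorem}\label{main}
For a morphism of schemes $f\colon Y\to X$, the following are equivalent.
\begin{enumerate}
\item Diagram \eqref{equalizer} is an equalizer for all $X$-linear $\cC$ and all totally ordered $P$.
\item It is an equalizer for all $X$-linear $\cC$ and $P=\{1<2\}$.
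\item The morphism $f$ is an arc-cover, and $f^*\colon\Qcoh(X)\to\Qcoh(Y)$ is conservative.
\end{enumerate}
If $X$ is noetherian, they hold if and only if $f$ is universally submersive.
\end{theorem}
\begin{proof}
$(3)\Rightarrow(1)$. Condition (3) passes to affine opens $j\colon U\to X$, because $j_*$ is conservative and commutes with base change. It also passes to Zariski covers of $Y$. By Corollary \ref{zariski} we may therefore assume that $X=\Spec R$ and $Y=\Spec R'$. Conservativity gives $(\dagger)$, so Proposition \ref{affine} applies.

$(1)\Rightarrow(2)$ is trivial.

$(2)\Rightarrow(3)$. Let $V$ be a valuation ring of rank $\leq1$ over $X$. Take $\cC=\Perf(V)$, so that $\cC_Y=\Perf(Z)$ with $Z=Y\times^L_X\Spec V$. If $V$ is a field and $Z$ is empty, the two sod-s $\langle\cC,0\rangle$ and $\langle0,\cC\rangle$ have the same pull-back. So $f$ is surjective.

Now let $V$ have rank $1$. Suppose that no point of the generic fiber $Z_\eta$ specializes to a point of the closed fiber. Then $Z_\eta$ is a quasi-compact open that is stable under specialization, so it is closed. We get a sod
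\[
\Perf(Z)=\langle\Perf(Z_\eta),\Perf(Z\setminus Z_\eta)\rangle .
\]
Its two pull-backs agree, since both are defined by the generic fiber of $Z\times^L_VZ$ and its complement. So it comes from a sod $\langle\cA,\cB\rangle$ of $\Perf(V)$. Since $f$ is surjective, the objects of $\cA$ vanish at the closed point of $\Spec V$. So $\cA=0$ by Nakayama's lemma, which contradicts $Z_\eta\neq\varnothing$. Thus the specialization in $\Spec V$ lifts to $Z$. By \cite[Lemma 2.4]{BM}, this says that $f$ is an arc-cover.

Finally, let $N\in\Qcoh(X)$ satisfy $f^*N=0$, and let $U=\Spec R$ be an affine open of $X$. Let $\cC$ be the category of perfect modules over the triangular dg-algebra with two objects $e_1,e_2$ and
\begin{equation}\label{triangular}
\End(e_i)=R,\qquad\Hom(e_1,e_2)=0,\qquad\Hom(e_2,e_1)=N(U).
\end{equation}
Regard it as an $X$-linear category. It has a sod $\langle\Perf(R)e_2,\Perf(R)e_1\rangle$, and $f$ is surjective, so $\cC\to\cC_Y$ is conservative. Over $Y$ the two objects are completely orthogonal. So they also generate a sod of $\cC_Y$ in the order $\langle e_1,e_2\rangle$, and its two pull-backs agree. By (2) it comes from a sod $\langle\cA,\cB\rangle$ of $\cC$. By (S1) we have $e_1\in\cA$ and $e_2\in\cB$. Hence $N(U)=0$, and so $N=0$.

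If $X$ is noetherian, then $f^*$ is conservative for every surjective $f$, by (C4). This proves the last statement.
\end{proof}

\begin{remark}
When these conditions hold, further orthogonality relations between the factors descend too, by conservativity. So the theorem covers sod-s indexed by posets or preorders that can be refined to a total order. Admissibility of a factor $\sigma_p$ also descends: apply the theorem to the sod-s $\langle\sigma_p^\perp,\sigma_p\rangle$ and $\langle\sigma_p,{}^\perp\sigma_p\rangle$.
\end{remark}

\subsection{Testing at geometric points}

\begin{theorem}\label{arcsheaf}
Let $\cC$ be an $X$-linear category. Assume that $\cC$ is proper, or that $\cC$ is bounded and $X$ is noetherian. Let $Y\to T$ be an arc-cover of $X$-schemes. Then pull-back identifies $\Sod_P(\cC_T)$ with the set of $\sigma\in\Sod_P(\cC_Y)$ such that $\sigma_{y_1}=\sigma_{y_2}$ for every algebraically closed field $K$ and all $y_1,y_2\in Y(K)$ with the same image in $T(K)$. In particular, $T\mapsto\Sod_P(\cC_T)$ is an arc-sheaf.
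\end{theorem}
\begin{proof}
By Corollary \ref{zariski} we may assume that $X=\Spec R_0$, $T=\Spec R$ and $Y=\Spec R'$. We first prove the following claim. \emph{Let $S$ be a derived $R_0$-algebra, let $E,F\in\cC_S$, and put $N=\Hom(E,F)$. If all fibers of $N$ at geometric points of $S$ vanish, then $N=0$.}

The complex $N$ is bounded above. If it is nonzero, its top cohomology group survives in $N\otimes_S\pi_0S$. So we may assume that $S$ is an ordinary ring. If $\cC$ is proper, the claim is Nakayama's lemma. Otherwise $E$ and $F$ are defined over a finitely generated $R_0$-subalgebra $S_0\subset S$, and $N=N_0\otimes_{S_0}S$. For a prime $\fp$ of $S_0$ we have
\[
N\otimes_{S_0}k(\fp)=\big(N_0\otimes_{S_0}k(\fp)\big)\otimes_{k(\fp)}\big(S\otimes_{S_0}k(\fp)\big).
\]
If $\fp$ is in the image of $\Spec S$, the first factor vanishes by hypothesis. If not, the second factor is a derived ring with $\pi_0=0$, so it vanishes. The ring $S_0$ is noetherian, so (C4) gives $N=0$. This proves the claim.

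Arc-covers are surjective after any base change, so the claim implies $(\dagger)$. With $E=F$, it also shows that an object of $\cC_S$ whose geometric fibers vanish is zero. By (S1) and (S2), two sod-s of $\cC_S$ with the same geometric fibers are therefore equal. Apply this to the two pull-backs of $\sigma$ to $S=R'\otimes_RR'$, and conclude by Proposition \ref{affine}.
\end{proof}

\begin{corollary}\label{automatic}
In the setting of Theorem \ref{arcsheaf}, the map $\Sod_P(\cC_T)\to\Sod_P(\cC_Y)$ is bijective in each of the following cases.
\begin{enumerate}
\item The morphism $Y\to T$ is a universal homeomorphism.
\item The category $\cC$ is proper, and the arc-cover $Y\to T$ has geometrically connected fibers.
\end{enumerate}
\end{corollary}
\begin{proof}
In case (1) we always have $y_1=y_2$. In case (2), let $Z$ be the connected $K$-scheme that is the fiber containing $y_1$ and $y_2$. For $E\in\cC_K$ put
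\[
U(E,p)=\{z\in Z: E_{k(z)}\in(\sigma_z)_p\}.
\]
This is the complement of the support of the perfect complex $\bigoplus_{q\neq p}\mathcal End(\gr_qE_Z)$. So it is open and quasi-compact.

We show that it is stable under specialization. Let $\eta\in U(E,p)$ specialize to $z$, and put $L=k(z)$. Lift $z$ to an $L$-rational point $z'$ of $Z_L$. By flatness, $\eta$ lifts to a generization $\eta'$ of $z'$. For each $F\in(\sigma_{z'})_q\subset\cC_L$, the open set $U(F,q)\subset Z_L$ contains $z'$, and hence $\eta'$. By (S2), $\sigma_{\eta'}$ is the base change of $\sigma_{z'}$. By (S1), $z\in U(E,p)$.

Thus $U(E,p)$ is open and closed. If it contains $y_1$, it contains $y_2$. So $\sigma_{y_1}=\sigma_{y_2}$ by (S2).
\end{proof}

For smooth proper schemes, unique deformation of sod-s and their rigidity in connected families were proved in \cite{BOR} and \cite{KO}. The next two examples show that, for non-proper $\cC$, both hypotheses of Theorem \ref{arcsheaf} are needed.

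\begin{example}
Let $(V,\fm,k)$ be a non-discrete valuation ring of rank $1$, let $0\neq t\in\fm$, and put $R=V/t$. The map $R\to k$ induces a universal homeomorphism. The module $N=\fm\otimes_VR$ is nonzero, but $N\otimes_Rk=\fm/\fm^2=0$ because $\fm$ is flat over $V$. The category \eqref{triangular} is bounded, and its sod $\langle e_1,e_2\rangle$ over $k$ does not lift to $R$.
\end{example}

\begin{example}\label{dual}
We give a sod that does not deform over the dual numbers. Let $k$ have characteristic zero and put $R=k[\epsilon]/\epsilon^2$. Let $\cC$ be the category of complexes of $k$-vector spaces whose total cohomology has at most countable dimension, made $R$-linear through $R\to k$. Any two nonzero objects have a nonzero Hom-complex, so $\cC$ has no sod with two nonzero factors.

The algebra $k\otimes_Rk$ is the free graded-commutative algebra $k[\eta,u]$ on generators of homological degrees $1$ and $2$. Hence $\cC\otimes_Rk=\cC\otimes_kk[\eta,u]$. Since $k[\eta,u]$ is free over $k[u]$, it suffices to find a sod of $\cC'=\cC\otimes_kk[u]$ with two nonzero factors.

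Let $\cW$ be the category of $k[u^{\pm1}]$-modules with at most countable cohomology. Let $L\colon\cC'\to\cW$ be the functor that sends $V\otimes k[u]$ to $V\otimes k[u^{\pm1}]$. For $W\in\cW$, view $W$ and its operator $u_W$ inside $\cC$, and put
\[
G(W)=\cone\big(u-u_W\colon W[2]\otimes k[u]\to W\otimes k[u]\big)\in\cC'.
\]
Multiplication gives an equivalence $LG(W)\simeq W$. For $V\in\cC$ put $M=\Hom_k(V,W)$. By (L1), the complex $\Hom(V\otimes k[u],G(W))$ is the cone of $u-u_W$ on $M\otimes k[u]$. The functor $L$ identifies this cone with $M=\Hom(L(V\otimes k[u]),W)$. So $G$ is a fully faithful right adjoint of $L$, and $\cC'=\langle G(\cW),\ker L\rangle$. The second factor contains the nonzero cone of $u$ on $k\otimes k[u]$.

The resulting sod of $\cC\otimes_Rk$ does not lift to $\cC$. In particular, Theorem \ref{main} would be false with the underived fiber product.
\end{example}

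\section{Applications}

\subsection{Moduli of semi-orthogonal decompositions}
An $X$-linear category is \emph{smooth and proper} if it is Zariski locally of the form $\Perf(\Lambda)$, where $\Lambda$ is a dg-algebra that is perfect over the base and perfect as a bimodule. Such a category is dualizable \cite[Chapter 11]{Lu}.

\begin{theorem}\label{moduli}
Let $\cC$ be a smooth and proper $X$-linear category and let $P$ be finite. Then $T\mapsto\Sod_P(\cC_T)$ is represented by an algebraic space \'etale over $X$.
\end{theorem}
\begin{proof}
The statement is local, so let $X=\Spec R$ and $\cC=\Perf(\Lambda)$. A smooth and proper dg-algebra is defined over a finitely generated subring \cite{To}. So we may assume that $R$ is of finite type over $\bZ$. As in \cite[\S1.2]{BOR}, we use Artin's criterion \cite[Theorem 11.3]{HR}. It says that a presheaf over an excellent scheme is an \'etale algebraic space if it is an \'etale sheaf, preserves filtered colimits of rings, and sends $A\to A/\fm$ to a bijection for every complete noetherian local algebra $(A,\fm)$. The sheaf property follows from Theorem \ref{arcsheaf}.

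Let $G$ be a thick generator of $\cC$. The factors of any sod $\sigma$ are thickly generated by the objects $\gr_p^\sigma G$. So by (S2), two sod-s $\sigma$ and $\tau$ are equal if and only if the single object $\bigoplus_{p\neq q}\gr^\tau_q\gr^\sigma_pG$ vanishes. Its endomorphism complex is perfect. This gives injectivity in both remaining conditions.

Let $\sigma$ be a sod over $S=\varinjlim S_\lambda$. The filtration of $G_S$ is defined over some $S_\lambda$, with graded pieces $G_p$. The perfect complexes $\Hom(G_q,G_p)$, for $p<q$, vanish over $S$, and hence over some $S_\mu$. There the thick subcategories generated by the $G_p$ are semi-orthogonal. Their span contains $G$ and is thick by (S3). So they form a sod, which pulls back to $\sigma$ by (S2).

Finally, let $\sigma$ be a sod over $A/\fm$. By Corollary \ref{automatic}(1) it lifts uniquely to every $A/\fm^n$. We have $\Perf(A)=\varprojlim\Perf(A/\fm^n)$ by \cite[Lemma 4.2]{Bh}. Tensoring with the dualizable category $\cC$ preserves limits, so $\cC_A=\varprojlim\cC_{A/\fm^n}$. Theorem \ref{limits}(a) now gives a sod over $A$, which lifts $\sigma$ by (S2).
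\end{proof}

\subsection{Root stacks of normal crossing divisors}
Let $X$ be a noetherian algebraic stack with a normal crossing divisor $D$. Then $X$ has a finite smooth cover by \emph{charts}. These are affine schemes $\Spec A$ on which $D=D_1+\dots+D_n$ with $D_i=V(x_i)$, and every $D_J=\bigcap_{i\in J}D_i$ with $J\neq\varnothing$ is empty or regular of codimension $|J|$. We put $D_\varnothing=\Spec A$.

Fix $1\leq r\leq\infty$. Put $W=\frac1r\bZ$, or $W=\bQ$ if $r=\infty$. Let $\cX=\sqrt[r]{(X,D)}$ be the root stack \cite{BV, TV}. Over a chart, quasi-coherent sheaves on $\cX$ are $(W/\bZ)^n$-graded modules over
\[
B=A\otimes_{\bZ[\bN^n]}\bZ[W_{\geq0}^n].
\]
This ring is free over $A$ on the monomials $x^b$ with $b\in(W\cap[0,1))^n$. The corresponding line bundles $\cO(-\sum b_iD_i)$ thickly generate the perfect complexes over the chart.

Let $\widetilde D$ be the normalization of $D$. Let $X^{(k)}$ be the complement of the diagonals in the $k$-fold fiber product of $\widetilde D$ over $X$, with $X^{(0)}=X$. The symmetric group $\Sigma_k$ acts freely on $X^{(k)}$ over $X$. For $k\geq1$ the quotient is the normalization of the union of the strata of codimension $k$.

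\begin{definition}
Let $\cM$ be the set of finite multisets in $W\cap(0,1)$. For $\lambda=\{\lambda_1,\dots,\lambda_k\}\in\cM$, put $|\lambda|=\sum\lambda_j$ and $X_\lambda=X^{(k)}/\Sigma_\lambda$, where $\Sigma_\lambda\subset\Sigma_k$ is the stabilizer of $(\lambda_1,\dots,\lambda_k)$.
\end{definition}

Over a chart, $X_\lambda=\coprod_cD_{J(c)}$. Here $c$ runs over the vectors in $(W\cap[0,1))^n$ whose nonzero entries form the multiset $\lambda$, and $J(c)=\{i:c_i\neq0\}$. Let $Z_c\subset\cX$ be the intersection of the divisors $(1-c_i)D_i$ for $i\in J(c)$. It maps to $D_{J(c)}$. This construction depends only on the labeled branches, so the $Z_c$ glue to a diagram
\[
X_\lambda\xleftarrow{\ q\ }Z_\lambda\xrightarrow{\ \iota\ }\cX .
\]
Put $\Phi_\lambda=\iota_*q^*$. Choose any total order on $\cM$ in which $|\lambda|<|\mu|$ implies $\lambda<\mu$.

\begin{theorem}\label{roots}
The functors $\Phi_\lambda\colon\Perf(X_\lambda)\to\Perf(\cX)$ are fully faithful. Their images are admissible and form a sod of type $\cM$.
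\end{theorem}
\begin{proof}
We first work over a chart. The $c$-th component of $\Phi_\lambda$ sends the generator $\cO_{D_{J(c)}}$ to $\cO_{Z_c}$. This sheaf is resolved by the Koszul complex $Q_c=\bigotimes_iQ_{c_i}$, where
\[
Q_{c_i}=\cone\big(\cO(-(1-c_i)D_i)\to\cO\big)\ \text{ if }c_i>0,\qquad Q_{c_i}=\cO\ \text{ if }c_i=0 .
\]
So $\Phi_\lambda$ preserves perfect complexes.

The graded ring $B$ is a tensor product of one-variable rings. Hence $\Hom(Q_c,Q_{c'})=\bigotimes_iH_i$ over $A$, where $H_i$ is the Hom-complex from $Q_{c_i}$ to $Q_{c_i'}$ in one variable. In one variable the sections of $\cO(wD_i)$ are $A\cdot x_i^{-\lfloor w\rfloor}$. So $\Gamma(Q_{c_i'})$ is $A$ if $c_i'=0$, and $A/x_i$ otherwise. This is $H_i$ when $c_i=0$. When $c_i>0$, the complex $H_i$ is the fiber of
\[
\Gamma(Q_{c'_i})\longrightarrow\Gamma\big(Q_{c'_i}((1-c_i)D_i)\big).
\]
The same formula for sections shows that this map is an isomorphism if $c_i>c_i'$, and that its target is zero if $c_i\leq c_i'$.

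It follows that $\Hom(Q_c,Q_{c'})=0$ unless $c_i\leq c_i'$ for all $i$, and that the natural map $\cO(D_{J(c)})\to\End(Q_c)$ is an equivalence. If $c\neq c'$ and $\sum c_i\geq\sum c_i'$, then $c_i>c_i'$ for some $i$. So the $\Phi_\lambda$ are fully faithful over the chart, with semi-orthogonal images. For $0<b_i<1$, the bundle $\cO(-b_iD_i)$ is the fiber of $\cO\to Q_{1-b_i}$. Taking tensor products, we see that the span contains all the $\cO(-\sum b_iD_i)$. It is thick by (S3), so it is the whole category.

The functors $\Phi_\lambda$ commute with smooth base change. The Hom-complexes in question are the sections of quasi-coherent complexes on $X$, which can be computed on charts. So full faithfulness and semi-orthogonality hold over $X$, and over anything smooth over $X$. Let $U_\bullet$ be the \v{C}ech nerve of a finite cover by charts. Any $E\in\Perf(\cX)$ lies in the span of the images over $U_0$, and hence over every $U_l$. Apply Theorem \ref{limits}(a) to these spans. It shows that $E$ lies in the span of the categories $\Tot\Perf(X_\lambda\times_XU_\bullet)=\Perf(X_\lambda)$.

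It remains to prove admissibility. Locally $\iota$ is a disjoint union of regular immersions, and each graded piece of $\cO_{Z_c}$ is zero or free of rank one over $\cO_{D_{J(c)}}$. So $\iota^!$ and $q_*$ preserve perfect complexes. The right adjoint of $\Phi_\lambda$ is $q_*\iota^!$, and its left adjoint is $E\mapsto(q_*\iota^*E^\vee)^\vee$.
\end{proof}

An additive invariant sends finite sod-s to direct sums and preserves filtered colimits. For $r=\infty$, the K-theory of $\cX$ is the Kummer flat K-theory of $(X,D)$; see \cite{TV} and \cite[\S2.1.4]{SST2}. We obtain the following.

\begin{corollary}\label{ktheory}
For every additive invariant $\mathrm H$ we have $\mathrm H(\cX)\simeq\bigoplus_{\lambda\in\cM}\mathrm H(X_\lambda)$. In particular $K_{\mathrm{Kfl}}(X,D)\simeq\bigoplus_\lambda K(X_\lambda)$, where $\lambda$ runs over the finite multisets in $\bQ\cap(0,1)$.
\end{corollary}

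If $r\leq2$, or if the $\Sigma_k$-torsors $X^{(k)}$ are all trivial, then each $X_\lambda$ is a disjoint union of normalized strata. In that case we recover the factors stated in \cite{SST}. In general they are different.

\begin{example}
Let $X=\bP^2_{\bF_2}$ and let $D$ be the cubic $z(x^2+xy+y^2)=x^3$. Its normalization is $\bP^1_{\bF_2}$. Its only singularity is a rational node, whose two branches are conjugate over $\bF_4$. The normalized strata $\bP^2_{\bF_2}$, $\bP^1_{\bF_2}$ and $\Spec\bF_2$ all have $K_1=0$. So Theorems B and C of \cite{SST} would give $K_1(\cX)=0$ for every $r$.

However, $X^{(2)}=\Spec\bF_4$, so $X_{\{a,b\}}=\Spec\bF_4$ whenever $a\neq b$. By Corollary \ref{ktheory}, $K_1(\cX)$ is the direct sum of one copy of $\bF_4^\times$ for each such pair. It is nonzero for $3\leq r\leq\infty$. The argument in \cite{SST} indexes the local factors by characters of $\mu_r^k$. This requires an ordering of the branches, which the maps in the \v{C}ech nerve need not preserve.
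\end{example}

\end{document}
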